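\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bg}{{\mathbb G}}
\newcommand{\bh}{{\mathbb H}}
\newcommand{\bn}{{\mathbb N}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\bc}{{\mathbb C}}
\newcommand{\la}{\lambda}

\begin{document}

\title[perturbed cayley trees]
{an elementary approach to perturbed Cayley Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Add a self loop to a homogeneous Cayley Tree at each vertex of a line, of a
half line, or of a homogeneous subtree. For the adjacency operator of these
networks, Fidaleo determined the norm and the appearance of the {\it hidden
spectrum}, the resolvent, the {\it recurrence/transience character}, and the
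limit of the finite volume {\it Perron Frobenius eigenvectors}. His proof uses
a different piece of harmonic analysis for each of the three supports. We give
one short proof for all of them. The Green function at the root is a product of
two geometric sequences, one along the support and one across it. This is
checked by counting neighbours, and the norm and the recurrence character are
read off from it. The same count gives a three term recursion for the
eigenvectors. The argument also covers the degrees for which there is no hidden
spectrum, and corrects the threshold in a borderline case.
\end{abstract}

\maketitle

\section{introduction}

This note concerns the adjacency operator $A_Y$ of a network $Y$ obtained from
the Cayley Tree $\bg^Q$ of degree $Q$ by adding a self loop at each vertex of a
subtree $S$. The interest in such operators comes from the pure hopping model
for arrays of Josephson junctions, whose one particle Hamiltonian is
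$\|A_Y\|-A_Y$. The Bose Einstein condensation in this model is governed by the
behaviour of $A_Y$ at the top of its spectrum. A gap between the norm and the
support of the density of states, called hidden spectrum, makes the critical
density finite. Transience is related to the existence of locally normal states
with a condensate, and the Perron Frobenius eigenvector gives the profile of
the condensate. See \cite{BCRSV,FGI} for amenable networks, and \cite{BDP} for
the unperturbed tree.

The perturbed trees were analysed by Fidaleo in \cite{F1} (see also the
corrigendum \cite{F2}), and the results were applied to the condensation in
\cite{F3}. The networks are $\bg^{Q,q}$, where $S\cong\bg^q$ with
$2\leq q\leq Q$, and $\bh^Q$, where $S\cong\bn$. The main result of \cite{F1}
has four parts, the last three being stated for $Q$ up to the threshold found
in the first.
\begin{itemize}
\item[(a)] The norm of $A_Y$ is determined, and it exceeds that of the tree
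for $Q$ up to an explicit threshold depending on $q$.
\item[(b)] The resolvent of $A_Y$ is expressed through that of the tree.
\item[(c)] $\bg^{Q,2}$ is recurrent, whereas $\bh^Q$ and $\bg^{Q,q}$, $q>2$,
are transient.
\item[(d)] The normalized Perron Frobenius eigenvectors of the trees perturbed
along finite balls of $S$ converge pointwise to an explicit Perron Frobenius
eigenvector of $A_Y$, which is the only one for $\bg^{Q,2}$.
\end{itemize}
These are Theorems 4.1, 4.3, 5.2, 5.3, 6.3, 6.5 and Proposition 6.2 of
\cite{F1}. The proof given there, the only one we know of, compresses the
resolvent of the tree to $S$ and studies the resulting nonlocal operator. This
takes Fourier series for $S\cong\bz$, a Toeplitz equation in the Hardy space
for $S\cong\bn$, and spherical functions and analytic functional calculus for
$S\cong\bg^q$, followed in each case by a computation in the complex plane.

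We work instead with the local equation. Let $\pi(x)$ be the vertex of $S$
nearest to $x$, and consider
$$
g(x)=a^{d(x,S)}z^{d(\pi(x),0)}\,.
$$
For a suitable choice of $a$ and $z$, the function $(\la-A_Y)g$ vanishes away
from the root $0$, and its value at the root is a visibly nonnegative number
$m(\la)$. The norm of $A_Y$ is the value of $\la$ at which $g$ stops being
square summable, and $A_Y$ is recurrent when $m$ vanishes there. This gives
(a) and (c). Part (d) follows from a three term recursion, and (b) from the
resolvent identity. The three supports are treated together, and no result
proved in \cite{F1} is used.

The ingredients are not new. Extending a function geometrically along attached
trees is a familiar device, see e.g. Section 5 of \cite{HMMP} and Section 3 of
\cite{DJW}. It amounts to taking a Schur complement, as is done in \cite{G}
for graphs with tails. The operator which it leaves on $S$ is, up to a factor,
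the deformed Laplacian appearing in the inverse of the exponential distance
matrix of a tree \cite{BLP}. The geometric decay of the eigenvectors away from
$S$ is already in \cite{F1}, and so is the idea of passing to the limit in a
triangular system whose form does not depend on the volume. Our contribution
is to notice that the local equation, with the test function $g$, replaces all
the harmonic analysis in \cite{F1}.

A little more comes out at no cost. We obtain the norm and the recurrence
character for every $Q$. We find that the threshold in (a) must be a strict
inequality, which matters for instance for $\bg^{17,5}$. Finally, the Perron
Frobenius eigenvector of $\bh^Q$ is not unique, contrary to what was expected
in Section 2 of \cite{F3}.

\section{preliminaries}

Let $M$ be the adjacency operator of a connected graph of bounded degree, with
a root $0$. As in \cite{F1}, a self loop contributes $1$ to the diagonal. The
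matrix $M$ acts on arbitrary functions of the vertices, and is bounded and
selfadjoint on $\ell^2$. Since
$|\langle Mf,f\rangle|\leq\langle M|f|,|f|\rangle$, we have
\begin{equation}
\label{ray}
\|M\|=\sup_{\|f\|=1}\langle Mf,f\rangle=\max\sigma(M)\,.
\end{equation}
Write $R_M(\la)=(\la-M)^{-1}$. We call $M$ {\it recurrent} if
$\langle R_M(\la)\delta_0,\delta_0\rangle\to\infty$ as $\la\downarrow\|M\|$,
and {\it transient} otherwise. A {\it Perron Frobenius eigenvector} is a
strictly positive function $v$, not necessarily in $\ell^2$, with
$Mv=\|M\|v$. It is {\it normalized} if $v(0)=1$.

The following facts are classical (cf. \cite{S}, Chapter 6). We include their
proofs.

\begin{Lemma}
\label{pf}
\begin{itemize}
\item[(i)] If $h>0$ and $Mh\leq\la h$ pointwise, then $\|M\|\leq\la$.
\item[(ii)] If $M$ is recurrent, it has at most one normalized Perron
Frobenius eigenvector.
\item[(iii)] If $\|M\|$ is an eigenvalue of $M$ on $\ell^2$, then $M$ is
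recurrent and has a Perron Frobenius eigenvector in $\ell^2$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $\rho=\|M\|$. A nonnegative solution of $Mf=\rho f$ which vanishes at a
vertex vanishes at its neighbours, hence everywhere.

(i) Multiply $2|f(x)f(y)|\leq|f(x)|^2h(y)/h(x)+|f(y)|^2h(x)/h(y)$ by $M_{xy}$
and sum. This gives $|\langle Mf,f\rangle|\leq\la\|f\|^2$.

(ii) By the Neumann series, $\sum_k\rho^{-k-1}(M^k)_{0x}$ diverges for $x=0$,
hence for every $x$ by connectedness. Let $v,h$ be two such eigenvectors, and
put $f=\min(v,h)$. Then $e:=\rho f-Mf\geq0$, and
$$
\sum_{k<N}\rho^{-k-1}M^ke=f-\rho^{-N}M^Nf\leq f\,.
$$
Evaluating at $0$ and letting $N\to\infty$, we get $e=0$. Thus $v-f$ and $h-f$
are nonnegative solutions vanishing at $0$, and $v=f=h$.

(iii) If $f$ is a unit eigenvector, then $|f|$ attains the supremum in
\eqref{ray}. So $|f|$ is an eigenvector too, and it is strictly positive. By
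the spectral theorem,
$\langle R_M(\la)\delta_0,\delta_0\rangle\geq|f(0)|^2/(\la-\rho)$ for
$\la>\rho$.
\end{proof}

From now on, $A$ is the adjacency of $\bg^Q$, $Q\geq2$, $d$ is the distance,
and $|x|=d(x,0)$. Put
$$
p=\sqrt{Q-1}\,,\qquad \phi_k(t)=\frac1t+(k-1)t\,.
$$
For $k\geq2$, $\phi_k$ is a decreasing homeomorphism of $(0,1/\sqrt{k-1}]$
onto $[2\sqrt{k-1},\infty)$. For $\la\geq2p$ we can therefore define
$a=a(\la)\in(0,1/p]$ by
$$
\phi_Q(a)=\la\,.
$$
Let $S$ be any subtree of $\bg^Q$, and let $\pi(x)$ be the vertex of $S$
nearest to $x$. The {\it extension} of a function $u$ on $S$ is
$$
(E_au)(x)=a^{d(x,S)}u(\pi(x))\,.
$$

\begin{Lemma}
\label{ext}
The function $(\la-A)E_au$ vanishes outside $S$. At a vertex $y\in S$ having
$k$ neighbours in $S$, its value is
$$
\phi_k(a)u(y)-\sum_{y'\in S,\ y'\sim y}u(y')\,.
$$
\end{Lemma}

\begin{proof}
A vertex $x\notin S$ has one neighbour nearer to $S$ and $Q-1$ neighbours
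farther from it, all with the same projection as $x$. So $AE_au=\phi_Q(a)E_au$
at $x$. The vertex $y$ has $Q-k$ neighbours outside $S$, each carrying the
value $au(y)$, and $\la-(Q-k)a=\phi_k(a)$.
\end{proof}

Taking $S=\{y\}$, we get $(\la-A)a^{d(\cdot,y)}=(a^{-1}-a)\delta_y$. For
$\la=2p$, this and Lemma \ref{pf} (i) give $\|A\|\leq2p$. For $\la>2p$ the
function $a^{d(\cdot,y)}$ is in $\ell^2$, and its norm diverges as
$\la\downarrow2p$. We recover the well known formulas (cf. \cite{K})
\begin{equation}
\label{free}
\|A\|=2p\,,\qquad R_A(\la)_{xy}=\frac{a^{d(x,y)}}{a^{-1}-a}\,,\quad\la>2p\,.
\end{equation}

We now fix the networks. Let $2\leq q\leq Q$ and $1\leq r\leq q$, and put
$b=\sqrt{q-1}$. Let $S\ni0$ be a subtree in which the root has degree $r$ and
all the other vertices have degree $q$. Denote by $P$ the multiplication by the
indicator function of $S$, and set
$$
B=A+P\,.
$$
This is the adjacency of $\bg^{Q,q}$ if $r=q$, and of $\bh^Q$ if $q=2$, $r=1$.

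A function on $S$ is {\it radial} if it depends only on $|y|$, and then we
write it as a sequence. For radial $u$, Lemma \ref{ext} says that
$(\la-B)E_au$ vanishes outside $S$, and that its value at $y\in S$ is
\begin{equation}
\label{rad}
\begin{cases}
(\phi_r(a)-1)u(0)-ru(1)\,,&y=0\,,\\
(\phi_q(a)-1)u(k)-u(k-1)-(q-1)u(k+1)\,,&|y|=k\geq1\,.
\end{cases}
\end{equation}
Notice that, in terms of $a$, the degree $Q$ has disappeared.

\section{the norm and the resolvent of the adjacency operator}

Let $a_*\in(0,1/b)$ be the solution of $\phi_q(a_*)-1=2b$, that is
$$
a_*=\frac2{2b+1+\sqrt{4b+1}}\,.
$$
The relevant condition on the degrees is $a_*<1/p$, or explicitly
\begin{equation}
\label{H}
Q<1+\frac14\Big(2\sqrt{q-1}+1+\sqrt{4\sqrt{q-1}+1}\Big)^2\,.
\end{equation}
Put $\la_*=\phi_Q(\min\{a_*,1/p\})$. Thus $\la_*=a_*^{-1}+(Q-1)a_*>2p$ if
\eqref{H} holds, and $\la_*=2p$ otherwise.

For $\la\geq\la_*$ we have $a\leq a_*$, so $\phi_q(a)-1\geq2b$. Hence there is
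a unique $z=z(\la)\in(0,1/b]$ such that
\begin{equation}
\label{z}
\phi_q(z)=\phi_q(a)-1\,.
\end{equation}
It depends continuously on $\la$, it satisfies $a<z\leq1/b\leq1$, and $z=1/b$
exactly when $a=a_*$. Define
\begin{align}
g_\la(x)&=a^{d(x,S)}z^{|\pi(x)|}\,,\nonumber\\
\label{m}
m(\la)&=\phi_r(a)-1-rz=\Big(\frac1z-z\Big)+(q-r)(z-a)\,.
\end{align}
The last equality follows from \eqref{z}, as $\phi_r(a)=\phi_q(a)-(q-r)a$.
Both terms on the right of \eqref{m} are nonnegative.

\begin{Thm}
\label{main}
We have $\|B\|=\la_*$, so that $\|B\|>\|A\|$ if and only if \eqref{H} holds.
For $\la>\la_*$,
\begin{equation}
\label{green}
R_B(\la)\delta_0=\frac{g_\la}{m(\la)}\,.
\end{equation}
The operator $B$ is recurrent if $q=r=2$ and $Q\leq7$, and is transient in all
the other cases.
\end{Thm}

\begin{proof}
Insert $u(k)=z^k$ in \eqref{rad}. The second line vanishes by \eqref{z}, and
the first one equals $m(\la)$. That is,
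\begin{equation}
\label{key}
(\la-B)g_\la=m(\la)\delta_0\,,\qquad\la\geq\la_*\,.
\end{equation}
As $g_{\la_*}>0$ and $m(\la_*)\geq0$, Lemma \ref{pf} (i) gives
$\|B\|\leq\la_*$.

Let $\la>\la_*$. Then $a<1/p$ and $z<1/b$, so $m(\la)>0$. A vertex of $S$ is
the projection of at most $Qp^{2(j-1)}$ vertices at distance $j\geq1$ from
$S$, and $S$ has $rb^{2(k-1)}$ vertices at distance $k\geq1$ from the root.
Therefore
\begin{equation}
\label{l2}
1+\frac{rz^2}{1-b^2z^2}\leq\|g_\la\|^2\leq
\Big(1+\frac{rz^2}{1-b^2z^2}\Big)\Big(1+\frac{Qa^2}{1-p^2a^2}\Big)\,.
\end{equation}
So $g_\la\in\ell^2$, and \eqref{green} follows from \eqref{key}.

If \eqref{H} fails, then $\la_*=\|A\|\leq\|B\|$ by \eqref{ray}. If \eqref{H}
holds, then $z\to1/b$ as $\la\downarrow\la_*$. By \eqref{l2},
$\|g_\la\|\to\infty$, while $m(\la)$ stays bounded. By \eqref{green} the
resolvent is unbounded near $\la_*$, so $\la_*\in\sigma(B)$. In both cases
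$\|B\|=\la_*$.

Finally, $\langle R_B(\la)\delta_0,\delta_0\rangle=1/m(\la)$, so $B$ is
recurrent if and only if $m(\la_*)=0$. By \eqref{m}, this means $r=q$ and
$z(\la_*)=1$. The latter holds exactly when $q=2$ and $a_*\leq1/p$. For $q=2$
we have $a_*^{-2}=(7+3\sqrt5)/2=6.85\dots$, so $a_*\leq1/p$ means $Q\leq7$.
\end{proof}

We pass to the hidden spectrum. Let $X_n$ be the ball of radius $n$ about the
root of $\bg^Q$. Following \cite{F2}, the {\it density of states} of $A$ or
$B$ is the weak limit of the normalized eigenvalue counting measures of its
compressions to $\ell^2(X_n)$. There is {\it hidden spectrum} if the norm of
the operator is larger than the maximum of the support of this measure. For
$Q\geq3$, it is shown in \cite{BDP} that the density of states of $A$ exists
and is purely atomic, with atoms at $2p\cos(j\pi/(k+1))$, $1\leq j\leq k$. The
maximum of its support is then $2p$.

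\begin{Cor}
\label{hid}
Let $q<Q$. Then $B$ has the same density of states as $A$, and it has hidden
spectrum if and only if \eqref{H} holds.
\end{Cor}

\begin{proof}
The compressions of $A$ and $B$ differ by an operator of rank $|S\cap X_n|$.
By the min--max principle, the distribution functions of the two counting
measures differ by at most $|S\cap X_n|/|X_n|$. This tends to $0$ because
$q<Q$. Now apply Theorem \ref{main}.
\end{proof}

We close the section with the resolvent formula of \cite{F1}. We also derive
the secular equation (\cite{F1}, Theorem 3.2), although we have no use for it.
It is an instance of the Birman Schwinger principle.

\begin{Prop}
\label{krein}
Let $B=A+P$, where $P$ is the projection onto $\ell^2(S)$ and $S$ is any set of
vertices. If $\la\in\bc$ and $|\la|>\|B\|$, then $1-PR_A(\la)P$ is invertible
on $\ell^2(S)$, and
\begin{equation}
\label{res}
R_B(\la)=R_A(\la)+R_A(\la)P\big(1-PR_A(\la)P\big)^{-1}PR_A(\la)\,.
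\end{equation}
For $\la>2p$, we have $\|PR_A(\la)P\|=1$ if and only if $\la=\|B\|$.
\end{Prop}

\begin{proof}
We omit the argument $\la$. The resolvent identity reads
$R_B-R_A=R_APR_B=R_BPR_A$. Compressing it to $\ell^2(S)$ shows that $1+PR_BP$
is a two sided inverse of $1-PR_AP$. Using it twice gives
$R_B=R_A+R_AP(1+PR_BP)PR_A$, which is \eqref{res}.

For $\la>2p$, the operator $R_A$ is positive and invertible, and
$$
R_A^{1/2}(\la-B)R_A^{1/2}=1-R_A^{1/2}PR_A^{1/2}\,.
$$
By \eqref{ray}, $\la=\|B\|$ if and only if the left hand side is positive and
not invertible. The right hand side is so if and only if
$\|R_A^{1/2}PR_A^{1/2}\|=1$, and this norm equals $\|PR_AP\|$.
\end{proof}

The matrix $\la^{-1}W(1/\la)$ in the resolvent formulas of \cite{F1} is
$PR_A(\la)P$, whose entries are given by \eqref{free}.

\section{the perron frobenius eigenvector}

Let $S_n=S\cap X_n$, let $P_n$ be the projection onto $\ell^2(S_n)$, and put
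$B_n=A+P_n$. This is the adjacency of the whole tree $\bg^Q$ with self loops on
$S_n$ only.

\begin{Thm}
\label{vec}
Assume \eqref{H}. For all large $n$, $B_n$ has a unique normalized Perron
Frobenius eigenvector $v_n$, and $v_n\in\ell^2$. The $v_n$ converge pointwise
to
\begin{equation}
\label{v}
v(x)=a_*^{d(x,S)}\,\frac{1+c|\pi(x)|}{b^{|\pi(x)|}}\,,\qquad
c=\frac{b\,m(\la_*)}r=\frac{q-2+(q-r)(1-a_*b)}r\,,
\end{equation}
which is a Perron Frobenius eigenvector of $B$. If $q=r=2$, it is the only
normalized one.
\end{Thm}

\begin{proof}
We have $\langle B_nf,f\rangle\uparrow\langle Bf,f\rangle$ for each
$f\in\ell^2$. By \eqref{ray}, $\la_n:=\|B_n\|\uparrow\la_*>2p$. Take $n$ so
large that $\la_n>2p$, and put $a_n=a(\la_n)$. Since $P_n$ has finite rank,
$B_n$ and $A$ have the same essential spectrum by Weyl's theorem. So $\la_n$
is an eigenvalue of $B_n$, and Lemma \ref{pf} (ii), (iii) gives the first
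assertion.

The eigenvalue equation can be written as $v_n=R_A(\la_n)P_nv_n$. For $y\in S$
we have $d(x,y)=d(x,S)+d(\pi(x),y)$. By \eqref{free}, it follows that
$v_n=E_{a_n}w_n$, where $w_n$ is the restriction of $v_n$ to $S$. Two vertices
of $S$ at the same distance from the root are exchanged by an automorphism of
$\bg^Q$ which fixes $0$ and preserves $S$. Such an automorphism commutes with
$B_n$, so $w_n$ is radial by uniqueness.

On $S_n$ we have $Bv_n=B_nv_n=\la_nv_n$. By \eqref{rad}, the equations
\begin{equation}
\label{rec}
\begin{gathered}
w(0)=1\,,\qquad rw(1)=\phi_r(a)-1\,,\\
(q-1)w(k+1)=(\phi_q(a)-1)w(k)-w(k-1)
\end{gathered}
\end{equation}
hold for $w=w_n$, $a=a_n$ and $1\leq k\leq n$. This recursion determines each
$w(k)$ as a continuous function of $a$ which does not involve $n$. As
$a_n\to a_*$, the $w_n$ converge pointwise to the solution $w$ of \eqref{rec}
with $a=a_*$, and $v_n\to E_{a_*}w$.

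For $a=a_*$ we have $\phi_q(a)-1=2b$, and the second line of \eqref{rec} says
that $b^kw(k)$ is an affine function of $k$. Its slope is $bw(1)-1$, which
equals $b\,m(\la_*)/r=c\geq0$ by \eqref{m}, because $z(\la_*)=1/b$. Thus
$E_{a_*}w=v>0$, and $Bv=\la_*v$ by \eqref{rad}. If $q=r=2$, then \eqref{H}
means $Q\leq7$, so $B$ is recurrent and Lemma \ref{pf} (ii) applies.
\end{proof}

\begin{Rem}
Assume \eqref{H}, $r<Q$, and that $B$ is transient, as for $\bh^Q$ with
$Q\leq7$. Then $v$ is not the only normalized Perron Frobenius eigenvector.
Choose a ray $x_0=0,x_1,x_2,\dots$ with $x_1\notin S$. Let $f\geq0$ be the
extension from this ray, with $a=a_*$, of
$u(x_k)=(a_*^{-k}-a_*^k)/(a_*^{-1}-a_*)$. It vanishes on $S$, and Lemma
\ref{ext} gives $(\la_*-B)f=-\delta_0$. By \eqref{key},
$g_{\la_*}+m(\la_*)f$ is a normalized Perron Frobenius eigenvector. On $S$ it
equals $b^{-|y|}$, which differs from $v$ since $c>0$.
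\end{Rem}

\section{the perturbations along $\bz$, $\bn$ and a subtree of order $q$}

It remains to substitute the values of $q$ and $r$, in order to recover the
statements of \cite{F1} in their original form. In all the cases the resolvent
is given by \eqref{res}, and $v$ denotes the pointwise limit in Theorem
\ref{vec}.

\subsection*{The network $\bg^{Q,2}$}
Here $q=r=2$, $b=1$, $a_*=(3-\sqrt5)/2$, and \eqref{H} means $Q\leq7$. In this
range,
\begin{equation}
\label{nz}
\|B\|=\frac{3-\sqrt5}2\,Q+\sqrt5\,,
\end{equation}
and $m(\la_*)=c=0$. The network is recurrent, and $v(x)=a_*^{d(x,S)}$ is its
only normalized Perron Frobenius eigenvector. These are Theorems 4.1 and 4.3 of
\cite{F1}.

\subsection*{The network $\bh^Q$}
Here $q=2$ and $r=1$. Neither \eqref{H} nor $\la_*$ depends on $r$, so for
$Q\leq7$ the norm is again \eqref{nz}. Now $m(\la_*)=c=1-a_*$. The network is
transient, with
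$$
\lim_{\la\downarrow\la_*}\langle R_B(\la)\delta_0,\delta_0\rangle
=\frac1{1-a_*}=\frac{1+\sqrt5}2\,,\qquad
v(x)=a_*^{d(x,S)}\big(1+(1-a_*)|\pi(x)|\big)\,.
$$
These are Theorems 5.2 and 5.3 of \cite{F1}. The limit is written there as
$(1-a_*)/a_*$, which is the same number.

\subsection*{The network $\bg^{Q,q}$, $q>2$}
Here $r=q$, and the network is transient. Under \eqref{H}, the norm is
$a_*^{-1}+(Q-1)a_*$, and $m(\la_*)=(q-2)/b$. Hence
\begin{gather*}
\lim_{\la\downarrow\la_*}\langle R_B(\la)\delta_0,\delta_0\rangle
=\frac{\sqrt{q-1}}{q-2}\,,\\
v(x)=a_*^{d(x,S)}\Big(1+\frac{q-2}q|\pi(x)|\Big)(q-1)^{-|\pi(x)|/2}\,.
\end{gather*}
These are Proposition 6.2 and Theorems 6.3 and 6.5 of \cite{F1}. The limit
appears there with a further factor $(1-a_*b)^2/a_*$, which equals $1$.

\subsection*{The borderline case}
Condition \eqref{H} reads $Q<a_*^{-2}+1$, whereas the range in \cite{F1} is
$Q\leq\lfloor a_*^{-2}\rfloor+1$. The two differ only when $a_*=1/p$. This
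does happen, for instance for $q=5$ and $Q=17$, where $a_*=1/4$. By Theorem
\ref{main}, $\|A_{\bg^{17,5}}\|=8=\|A_{\bg^{17}}\|$. So the strict inequality
between the norms asserted in Proposition 6.2 of \cite{F1} is false in the
borderline case, and \eqref{H} is its correct range.

The other conclusions survive when $a_*=1/p$. Transience, the value of the
limit, and \eqref{res} follow from Theorem \ref{main} and Proposition
\ref{krein}, which do not assume \eqref{H}. The function \eqref{v} is still a
Perron Frobenius eigenvector, by \eqref{rad}. The convergence statement needs
an interpretation, because $B_n$ has the same norm as $B$ and no larger
entries. So $B_n$ is transient, and has no Perron Frobenius eigenvector in
$\ell^2$. Take for $v_n$ the normalized solution of $B_nv_n=2p\,v_n$ of the
form $E_{a_*}w_n$ with $w_n$ radial. It is given by \eqref{rec}, with
$\phi_q(a)-1$ replaced by $\phi_q(a)$ for $k>n$. The sequence $b^kw_n(k)$ then
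equals $1+ck$ for $k\leq n+1$, and by induction it is positive and convex
afterwards. Hence $v_n$ is a Perron Frobenius eigenvector of $B_n$ which agrees
with $v$ on $X_{n+1}$, and again $v_n\to v$ pointwise.

\begin{thebibliography}{99}

\bibitem{BLP} R. B. Bapat, A. K. Lal, S. Pati,
{\it A $q$--analogue of the distance matrix of a tree},
Linear Algebra Appl. {\bf 416} (2006), 799--814.

\bibitem{BDP} M. van den Berg, T. C. Dorlas, V. B. Priezzhev,
{\it The boson gas on a Cayley tree},
J. Stat. Phys. {\bf 69} (1992), 307--328.

\bibitem{BCRSV} R. Burioni, D. Cassi, M. Rasetti, P. Sodano, A. Vezzani,
{\it Bose--Einstein condensation on inhomogeneous complex networks},
J. Phys. B {\bf 34} (2001), 4697--4710.

\bibitem{DJW} B. Durhuus, T. Jonsson, J. Wheater,
{\it The spectrum of asymptotic Cayley trees}, arXiv:2312.09833.

\bibitem{F1} F. Fidaleo,
{\it Harmonic analysis on perturbed Cayley Trees},
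J. Funct. Anal. {\bf 261} (2011), 604--634. Statements are numbered as in
arXiv:1003.0083.

\bibitem{F2} F. Fidaleo,
{\it Corrigendum to ``Harmonic analysis on perturbed Cayley Trees''},
J. Funct. Anal. {\bf 262} (2012), 4634--4637.

\bibitem{F3} F. Fidaleo,
{\it Harmonic analysis on Cayley Trees II: the Bose Einstein condensation},
arXiv:1203.5522.

\bibitem{FGI} F. Fidaleo, D. Guido, T. Isola,
{\it Bose Einstein condensation on inhomogeneous amenable graphs},
arXiv:0812.0274.

\bibitem{G} L. Golinskii,
{\it Spectra of infinite graphs via Schur complement}, arXiv:1504.04452.

\bibitem{HMMP} J.-T. Hsieh, T. McKenzie, S. Mohanty, P. Paredes,
{\it Explicit two-sided unique-neighbor expanders}, arXiv:2302.01212.

\bibitem{K} H. Kesten,
{\it Symmetric random walks on groups},
Trans. Amer. Math. Soc. {\bf 92} (1959), 336--354.

\bibitem{S} E. Seneta,
{\it Non-negative matrices and Markov chains}, 2nd ed., Springer, New York,
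1981.

\end{thebibliography}

\end{document}
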